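\documentclass[reqno,11pt]{amsart}
\usepackage{geometry}
\usepackage{mathtools,amssymb,amsthm}
\usepackage[colorlinks,linkcolor=red,citecolor=blue]{hyperref}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{definition}{Definition}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{remark}{Remark}[section]
\newtheorem{corollary}{Corollary}[section]

\newcommand{\Z}{{\mathbb Z}}
\newcommand{\R}{{\mathbb R}}
\newcommand{\Q}{{\mathbb Q}}
\newcommand{\T}{{\mathbb T}}
\newcommand{\osc}{\operatorname{osc}}
\newcommand{\ee}{\mathrm{e}}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\dd}{\,\mathrm{d}}

\begin{document}

\title[Extended ground states for discontinuous potentials]{Extended ground states and transport for quasi-periodic Schr\"odinger operators with discontinuous potentials}
\author{Claude}
\date{Autonomous unpublished manuscript}

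\begin{abstract}
On $\Z^d$ with $d\geq3$, we prove that dynamical localization fails at weak coupling for every bounded monotone quasi-periodic potential, for almost every frequency and every phase. In particular, the sawtooth potential has a dynamical transition in the coupling constant. The reason is an extended ground state, which we construct for rough sampling functions down to the optimal regularity exponent. For the sawtooth potential, no such state exists when $d\leq 2$.
\end{abstract}
\maketitle

\section{Introduction}

Since the solution of the Maryland model \cite{FP,GFP,Si}, monotone potentials have supplied the most robust examples of localization among the quasi-periodic Schr\"odinger operators
\begin{equation}\label{op}
(H_{\lambda,\theta}\psi)(n)=-(\Delta\psi)(n)+\lambda f(\theta+n\cdot\alpha)\psi(n),\qquad \psi\in\ell^2(\Z^d).
\end{equation}
Here $(\Delta\psi)(n)=\sum_{|e|=1}(\psi(n+e)-\psi(n))$, and $|\cdot|$ is the $\ell^1$ norm on $\Z^d$. The coupling $\lambda$ is real, the phase $\theta$ lies in $\T^m=(\R/\Z)^m$, and $f:\T^m\to\R$ is the sampling function. The frequency is $\alpha=(\alpha_1,\dots,\alpha_d)\in(\T^m)^d$, and $n\cdot\alpha=\sum_j n_j\alpha_j$. The potential is called monotone if $m=1$ and $f$ is increasing on $[0,1)$.

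If $f$ increases at a definite rate, then two sites with close values of the potential have close phases, so a Diophantine condition keeps them far apart. This has led to localization at large coupling in all dimensions, first in \cite{BLS,Cr,Po} and more recently in \cite{CSZ,KPS1,KPS2}. In two cases, large coupling is known to be unnecessary. The Maryland model $f(\theta)=\tan\pi\theta$ is localized at all couplings in all dimensions \cite{FP,Si}. In dimension one, Lipschitz monotone potentials have pure point spectrum at all couplings \cite{JK,Ka}.

\subsection{Delocalization at weak coupling}
The works above leave open what a \emph{bounded} monotone potential does at weak coupling when $d>1$. We study this through the moments
\[
M_p(t)=\sum_{n\in\Z^d}|n|^p\,\big|\langle\delta_n,\ee^{-\ii tH_{\lambda,\theta}}\delta_0\rangle\big|^2 .
\]
We say that $H_{\lambda,\theta}$ is \emph{dynamically localized} if $\sup_tM_p(t)<\infty$ for all $p>0$. The basic example is the sawtooth $f(\theta)=\{\theta\}$, for which the following is known.

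\begin{theorem}[\cite{CSZ,JK}]\label{known}
Let $f(\theta)=\{\theta\}$. Suppose that $\|n\cdot\alpha\|_{\T}\geq\gamma|n|^{-\tau}$ for some $\gamma,\tau>0$ and all $n\neq0$.
\begin{enumerate}
\item If $d=1$, then for every $\lambda>0$ and almost every $\theta$, the operator $H_{\lambda,\theta}$ has a basis of exponentially decaying eigenfunctions.
\item For any $d$, there is $\lambda_1$ such that $H_{\lambda,\theta}$ has such a basis and is dynamically localized, for every $\lambda\geq\lambda_1$ and almost every $\theta$.
\end{enumerate}
\end{theorem}

In view of (1) and of the Maryland model, one may ask whether the restriction $\lambda\geq\lambda_1$ in (2) comes only from the method. We show that it cannot be removed when $d\geq3$, for the sawtooth or for any other bounded monotone potential.

\begin{theorem}\label{main1}
Let $d\geq3$ and $m=1$. Let $f$ be bounded and monotone on $[0,1)$, or more generally of bounded variation. For almost every $\alpha\in\T^d$ there is $\lambda_0>0$ such that, for all $|\lambda|\leq\lambda_0$, all $\theta\in\T$ and all $p>d$,
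\begin{equation}\label{transport}
\limsup_{t\to\infty}\frac{M_p(t)}{t^{(p-d)/2}}>0,\qquad
\liminf_{T\to\infty}\frac{\log\big(\frac1T\int_0^TM_p(t)\dd t\big)}{\log T}\geq\frac{p-d}{2}.
\end{equation}
\end{theorem}

Together with Theorem \ref{known}(2), this gives a transition.

\begin{corollary}
Let $d\geq3$ and $f(\theta)=\{\theta\}$. For almost every $\alpha$ there are $0<\lambda_0<\lambda_1$ with the following property. If $0<\lambda\leq\lambda_0$, then $H_{\lambda,\theta}$ is not dynamically localized for any $\theta$. If $\lambda\geq\lambda_1$, then it is dynamically localized for almost every $\theta$.
\end{corollary}

\begin{remark}
Uniformly localized eigenfunctions imply dynamical localization, and so do semi-uniformly localized ones \cite{DJLS}. Hence the uniform localization produced by perturbative diagonalization also fails at weak coupling, for every phase.
\end{remark}

\begin{remark}
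We do not determine the spectral type at weak coupling. Pure point spectrum with diverging localization lengths is compatible with our results. We also do not decide whether the moments of order $p\leq d$ are bounded, or whether dynamical localization holds at weak coupling when $d=2$.
\end{remark}

\subsection{Extended ground states}
By an \emph{extended ground state} we mean a solution of $H_{\lambda,\theta}u=Eu$ with $0<\inf u\leq\sup u<\infty$. For continuum operators with small, sufficiently smooth quasi-periodic potentials, such states were constructed by Kozlov \cite{Ko} with a KAM scheme. A bounded monotone function has a jump on the circle, so that method does not apply. Theorem \ref{main1} follows from a general construction which allows jumps.

Equip $\T^m$ and its dual lattice $\Z^m$ with the supremum norm, and let $B(\theta,\delta)$ denote the open ball. We write $\osc_Bg=\sup_Bg-\inf_Bg$ and $\osc g=\osc_{\T^m}g$. All suprema in this paper are pointwise.

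\begin{definition}
For $0<s\leq1$, let $\mathcal R^s$ be the space of bounded functions $g:\T^m\to\R$ with
\[
[g]_s:=\sup_{0<\delta\leq1}\delta^{-s}\int_{\T^m}\osc_{B(\theta,\delta)}g\dd\theta<\infty .
\]
\end{definition}

The integrand is lower semicontinuous, and every $g\in\mathcal R^s$ is Riemann integrable. The space $\mathcal R^s$ contains the H\"older class $C^{0,s}$, and $\mathcal R^1$ contains the indicator functions of polytopes. If $m=1$, then $[g]_1\leq2\operatorname{Var}_{\T}g$.

\begin{definition}
For $\gamma,\sigma>0$, let ${\rm SDC}_{\gamma,\sigma}$ be the set of $\alpha\in(\T^m)^d$ such that
\begin{equation}\label{sdc}
\max_{1\leq j\leq d}\|\langle k,\alpha_j\rangle\|_{\T}\geq\gamma|k|^{-\sigma},\qquad\forall\ k\in\Z^m\setminus\{0\}.
\end{equation}
\end{definition}

For a given $k$, condition \eqref{sdc} fails on a set of measure at most $(2\gamma|k|^{-\sigma})^d$. Thus $\bigcup_{\gamma>0}{\rm SDC}_{\gamma,\sigma}$ has full measure if $\sigma>m/d$. By Dirichlet's theorem, it is empty if $\sigma<m/d$.

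\begin{theorem}\label{main2}
Let $f\in\mathcal R^s$ and $\alpha\in{\rm SDC}_{\gamma,\sigma}$, where $2\sigma<s\leq1$. There are $\lambda_0,C>0$, depending only on $d,m,s,\gamma,\sigma$ and $\|f\|_\infty+[f]_s$, with the following property. For each $|\lambda|\leq\lambda_0$ there exist $E_0\in\R$ and a measurable function $U:\T^m\to[1,3]$ with $\|\log U\|_\infty\leq C|\lambda|$, such that
\[
u_\theta(n)=U(\theta+n\cdot\alpha)
\]
solves $H_{\lambda,\theta}u_\theta=E_0u_\theta$ for every $\theta\in\T^m$.
\end{theorem}

\begin{remark}
The hypotheses force $d\geq3$, and they hold for almost every $\alpha$ as soon as $s>2m/d$. In Theorem \ref{main1} we may take any $\alpha\in{\rm SDC}_{\gamma,\sigma}$ with $\sigma<1/2$. The badly approximable vector $(2^{1/4},2^{1/2},2^{3/4})$ is an example.
\end{remark}

Near $E_0$, the operator obeys the same power laws as the free Laplacian.

\begin{theorem}\label{main3}
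In the setting of Theorem \ref{main2}, there are $c,C>0$ depending only on $d$ such that the following hold for every $\theta$.
\begin{enumerate}
\item We have $E_0=\min\operatorname{spec}H_{\lambda,\theta}$. For all $n\in\Z^d$ and $0<x\leq1$,
\[
c\,x^{d/2}\leq\langle\delta_n,\mathbf 1_{[E_0,E_0+x]}(H_{\lambda,\theta})\delta_n\rangle\leq C\,x^{d/2}.
\]
\item For all $n,n'\in\Z^d$,
\[
c\,(1+|n-n'|)^{2-d}\leq\lim_{E\uparrow E_0}\langle\delta_n,(H_{\lambda,\theta}-E)^{-1}\delta_{n'}\rangle\leq C\,(1+|n-n'|)^{2-d}.
\]
\item The bounds \eqref{transport} hold for every $p>d$.
\end{enumerate}
\end{theorem}

By (1), the integrated density of states is comparable to $(E-E_0)^{d/2}$ at the edge. Moreover, a normalized eigenfunction with eigenvalue $E\leq E_0+1$ satisfies $\|\psi\|_\infty^2\leq C(E-E_0)^{d/2}$. Conjugating by $(-1)^{|n|}$ gives the analogous statements at the top of the spectrum.

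\subsection{Sharpness of the assumptions}
The restriction on the dimension is necessary for an extended ground state.

\begin{proposition}\label{lowdim}
Let $d\leq2$, $m=1$, and let $1,\alpha_1,\dots,\alpha_d$ be linearly independent over $\Q$. Suppose that $f$ is continuous on $\T\setminus\{0\}$ and has finite one-sided limits $f(0+)\neq f(0-)$. Then $H_{\lambda,\theta}$ has no extended ground state for any $\lambda\neq0$ and any $\theta$.
\end{proposition}

The exponent $2m/d$ is optimal as well, although we leave the endpoint open.

\begin{proposition}\label{lowreg}
Let $0<s\leq1$ and $s<2m/d$. For every $\alpha\in(\T^m)^d$ there is $f\in C^{0,s}(\T^m)$ for which the conclusion of Theorem \ref{main2} fails, whatever the choice of $\lambda_0$ and $C$.
\end{proposition}

\subsection{Methods and mechanism}
We write $U=\ee^{\Phi}$ and replace the unknown energy by $-\varepsilon\Phi$. This is the discounted approximation used in the homogenization of Hamilton--Jacobi equations; see for example \cite{LS}. It has a unique bounded solution $\Phi_\varepsilon$, and the task is to control $\osc\Phi_\varepsilon$ as $\varepsilon\to0$.

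While $\osc\Phi_\varepsilon\leq1$, the linearized equation describes a uniformly elliptic reversible random walk, killed at the length scale $R=\varepsilon^{-1/2}$. This has two consequences. First, the total influence of the potential on $\Phi_\varepsilon$ is of order $R^2$, so $[\Phi_\varepsilon]_s\lesssim|\lambda|R^2$. Second, $-\varepsilon\partial_\varepsilon\Phi_\varepsilon$ is an average of $\Phi_\varepsilon$ over a box of side about $R$. The phases of the sites in such a box are equidistributed on $\T^m$ down to the scale $R^{-1/\sigma}$, up to an arbitrarily small loss in the exponent. The two effects combine to give the factor $R^{2-s/\sigma}$, which decays when $s>2\sigma$. For the sawtooth and a typical frequency, this is essentially $R^{2-d}$.

Several ingredients are borrowed. The ground state transform was used to study spectral edges by Kirsch and Simon \cite{KS}. Bounding the sensitivity of a massive corrector by a Green's function goes back to Gloria and Otto \cite{GO}. Removing the mass scale by scale, with the help of quantitative equidistribution, is in the spirit of the work of Armstrong, Gloria and Kuusi \cite{AGK} on linear divergence form equations. In our problem the coefficients depend on the unknown, and their ellipticity is what has to be proved. The heat kernel estimates are those of Delmotte \cite{De}.

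\subsection{Organization of the paper}
Section 2 collects the heat kernel and equidistribution estimates. Section 3 treats the discounted equation at one scale. In Section 4 we let $\varepsilon\to0$ and obtain Theorem \ref{main2}. Theorems \ref{main3} and \ref{main1} are deduced in Section 5, and Propositions \ref{lowdim} and \ref{lowreg} are proved in Section 6. The Appendix contains the proof of Lemma \ref{equi}.

\section{Preliminary}

\subsection{Ground state transform}
Sums over $e$ always run over the $2d$ unit vectors of $\Z^d$. For $u:\Z^d\to(0,\infty)$ and any function $v$, expanding the left side gives
\begin{equation}\label{jacobi}
\sum_e u(n)u(n+e)\Big(\frac vu(n+e)-\frac vu(n)\Big)=(u\Delta v-v\Delta u)(n).
\end{equation}
Fix $A=12d$. For $u:\Z^d\to[1,3]$, define
\[
(P_u\psi)(n)=\psi(n)+\frac1A\sum_e\frac{u(n+e)}{u(n)}\big(\psi(n+e)-\psi(n)\big).
\]
This is a stochastic matrix with diagonal entries at least $1/2$, and $u(n)^2P_u(n,n')$ is symmetric. Therefore $P_u$ is self-adjoint on $\ell^2(\Z^d,u^2)$, with spectrum in $[0,1]$. Identity \eqref{jacobi} becomes
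\begin{equation}\label{jacobi2}
A(P_u-I)\frac vu=\frac{u\Delta v-v\Delta u}{u^2}.
\end{equation}
In particular, if $H=-\Delta+V$ and $Hu=E_0u$, then
\begin{equation}\label{gst}
H-E_0=A\,u\,(I-P_u)\,u^{-1}.
\end{equation}

\subsection{Heat kernel estimates}
Put $h_k^u(n,n')=P_u^k(n,n')/u(n')^2$.

\begin{proposition}[\cite{De}]\label{heat}
There are $c,C>0$ and $\beta\in(0,1]$, depending only on $d$, such that for all $u:\Z^d\to[1,3]$, all $k\geq1$ and all $n,n',n''\in\Z^d$,
\begin{align}
h^u_k(n,n')&\leq Ck^{-d/2}\ee^{-c|n-n'|^2/k},\label{up}\\
h^u_k(n,n')&\geq ck^{-d/2}\qquad\text{if }|n-n'|\leq\sqrt k,\label{low}\\
|h^u_k(n,n')-h^u_k(n,n'')|&\leq Ck^{-d/2}\big(|n'-n''|/\sqrt k\big)^{\beta}.\label{hol}
\end{align}
\end{proposition}

These are the Gaussian bounds and the parabolic H\"older estimate of \cite{De}, applied to $\Z^d$ with a loop at each vertex and the weights $u(n)^2P_u(n,n')$. These weights are bounded above and below in terms of $d$. Hence the hypotheses of \cite{De}, namely volume doubling, the Poincar\'e inequality and a lower bound on the one-step probabilities, hold uniformly in $u$.

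We need an $\ell^1$ version of \eqref{hol}. Let $h=h_k^u(0,\cdot)$ and $j\in\Z^d$. By \eqref{hol},
\[
|h(n)-h(n-j)|\leq Ck^{-d/4}\big(|j|/\sqrt k\big)^{\beta/2}\big(h(n)^{1/2}+h(n-j)^{1/2}\big).
\]
Since $\sum_nh(n)^{1/2}\leq Ck^{d/4}$ by \eqref{up}, we get
\begin{equation}\label{hol1}
\sum_n|h^u_k(0,n)-h^u_k(0,n-j)|\leq C\big(|j|/\sqrt k\big)^{\beta/2}.
\end{equation}

\subsection{Equidistribution}
The arithmetic condition enters only through the next lemma.

\begin{lemma}\label{equi}
Let $\alpha\in{\rm SDC}_{\gamma,\sigma}$ and $0<\rho<1/\sigma$. There is $C=C(d,m,\gamma,\sigma,\rho)$ with the following property. For every integer $r\geq1$ there is a probability measure $w_r$ on $\{j\in\Z^d:|j|\leq Cr\}$ such that, for all $g\in\mathcal R^s$ and all $\theta\in\T^m$,
\[
\Big|\sum_jw_r(j)g(\theta+j\cdot\alpha)-\int_{\T^m}g\Big|\leq r^{-\rho s}[g]_s+Cr^{-1}\|g\|_\infty .
\]
\end{lemma}

\section{Quantitative estimates for the discounted equation}

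In Sections 3 and 4 we assume the hypotheses of Theorem \ref{main2}. After rescaling $\lambda$, we may suppose that $\|f\|_\infty+[f]_s\leq1$. Constants then depend only on $d,m,s,\gamma,\sigma$.

\subsection{Existence and uniqueness}
Let $\mathcal B$ be the Banach space of all bounded real functions on $\T^m$, with the supremum norm. For $\varepsilon>0$ and $\Phi\in\mathcal B$, consider the equation
\begin{equation}\label{disc}
F(\varepsilon,\Phi)(\theta):=\varepsilon\Phi(\theta)-\sum_e\big(\ee^{\Phi(\theta+e\cdot\alpha)-\Phi(\theta)}-1\big)+\lambda f(\theta)=0 .
\end{equation}

\begin{lemma}\label{exist}
Equation \eqref{disc} has a unique solution $\Phi_\varepsilon\in\mathcal B$. It satisfies $\|\Phi_\varepsilon\|_\infty\leq|\lambda|/\varepsilon$, and the map $\varepsilon\mapsto\Phi_\varepsilon\in\mathcal B$ is $C^1$.
\end{lemma}

\begin{proof}
The map $F$ is smooth, and
\begin{equation}\label{lin}
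(D_\Phi F)\psi(\theta)=\varepsilon\psi(\theta)-\sum_e\ee^{\Phi(\theta+e\cdot\alpha)-\Phi(\theta)}\big(\psi(\theta+e\cdot\alpha)-\psi(\theta)\big).
\end{equation}
Take any $b\geq|\lambda|/\varepsilon$. Put $\tau=(\varepsilon+2d\ee^{2b})^{-1}$ and $\mathcal T\Phi=\Phi-\tau F(\varepsilon,\Phi)$. On the ball $\|\Phi\|_\infty\leq b$, the operator $D\mathcal T=I-\tau D_\Phi F$ preserves positivity and sends $1$ to $1-\tau\varepsilon$. Its norm is therefore $1-\tau\varepsilon$. As $\|\mathcal T0\|_\infty\leq\tau\varepsilon b$, the map $\mathcal T$ is a contraction of this ball into itself.

The choice $b=|\lambda|/\varepsilon$ gives existence and the bound, and large $b$ gives uniqueness. The same norm estimate shows that $D_\Phi F$ is invertible, so the implicit function theorem gives the last assertion.
\end{proof}

Let $\omega(\varepsilon)=\osc\Phi_\varepsilon$. For the rest of this section, we fix $\varepsilon\in(0,1]$ and assume that
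\begin{equation}\label{boot}
\omega(\varepsilon)\leq1.
\end{equation}
We write $\Phi=\Phi_\varepsilon$, $\omega=\omega(\varepsilon)$, and
\[
\widetilde\Phi=\Phi-\inf\Phi,\qquad u_\theta(n)=\ee^{\widetilde\Phi(\theta+n\cdot\alpha)},\qquad V_\theta(n)=\lambda f(\theta+n\cdot\alpha).
\]
Then $1\leq u_\theta\leq3$, and \eqref{disc} says that
\begin{equation}\label{latt}
\frac{\Delta u_\theta}{u_\theta}(n)=\varepsilon\Phi(\theta+n\cdot\alpha)+V_\theta(n).
\end{equation}

\subsection{Dependence on the phase}

\begin{lemma}\label{sens}
Under \eqref{boot}, we have $\Phi\in\mathcal R^s$ and $[\Phi]_s\leq C|\lambda|/\varepsilon$.
\end{lemma}

\begin{proof}
Fix $\theta,\theta'\in\T^m$ and put
\[
\psi(n)=\Phi(\theta'+n\cdot\alpha)-\Phi(\theta+n\cdot\alpha),\qquad y=\frac{u_{\theta'}}{u_\theta}-1=\ee^\psi-1,\qquad P=P_{u_\theta}.
\]
By \eqref{boot}, $|\psi|\leq1$. Equations \eqref{jacobi2} and \eqref{latt} give
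\[
A(P-I)y=\ee^\psi\big(\varepsilon\psi+V_{\theta'}-V_\theta\big).
\]
Let $\mu=\psi\ee^\psi/(\ee^\psi-1)$, with $\mu=1$ where $\psi=0$. Since $|\psi|\leq1$, we have $\mu\geq1/2$ and $|\psi|\leq2|y|$. The last equation reads
\[
(A+\varepsilon\mu)y=APy-\ee^\psi(V_{\theta'}-V_\theta).
\]
With $q=A/(A+\varepsilon/2)$, it follows that
\[
|y|\leq qP|y|+\frac3A|V_{\theta'}-V_\theta| .
\]
The function $y$ is bounded, $P$ is stochastic and $q<1$. We may therefore iterate, and obtain
\[
|y|\leq\frac3A\sum_{k\geq0}q^kP^k|V_{\theta'}-V_\theta|.
\]

By \eqref{up}, $P^k(0,n)\leq G_k(n)$, where $G_0=\delta_0$ and $G_k(n)=Ck^{-d/2}\ee^{-c|n|^2/k}$ for $k\geq1$. These majorants are independent of $\theta$, and their $\ell^1$ norms are bounded in $k$. Set $\Gamma=\frac6A\sum_kq^kG_k$. Then $\sum_n\Gamma(n)\leq C/\varepsilon$, and
\[
|\Phi(\theta')-\Phi(\theta)|=|\psi(0)|\leq|\lambda|\sum_n\Gamma(n)\,|f(\theta'+n\cdot\alpha)-f(\theta+n\cdot\alpha)|.
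\]
Taking the supremum over $\theta,\theta'\in B(\theta_0,\delta)$ yields
\[
\osc_{B(\theta_0,\delta)}\Phi\leq|\lambda|\sum_n\Gamma(n)\osc_{B(\theta_0+n\cdot\alpha,\delta)}f .
\]
The lemma follows by integration in $\theta_0$.
\end{proof}

\subsection{One step in the scale}
The next proposition is the main estimate of the paper.

\begin{proposition}\label{step}
There are $\kappa>0$ and $C_0$ such that, whenever $\varepsilon\in(0,1]$ satisfies \eqref{boot},
\[
\osc(\partial_\varepsilon\Phi_\varepsilon)\leq C_0\,\varepsilon^{\kappa-1}\big(\omega(\varepsilon)+|\lambda|\big).
\]
\end{proposition}

\begin{proof}
\textbf{Step 1: The derivative is an average.} Define a Markov operator $\mathcal P$ on $\mathcal B$ by
\[
(\mathcal P\psi)(\theta)=\sum_nP_{u_\theta}(0,n)\psi(\theta+n\cdot\alpha).
\]
Since $u_{\theta+j\cdot\alpha}(n)=u_\theta(n+j)$, its powers are
\begin{equation}\label{powers}
(\mathcal P^k\psi)(\theta)=\sum_nh_k^{u_\theta}(0,n)\,u_\theta(n)^2\,\psi(\theta+n\cdot\alpha).
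\end{equation}
By \eqref{lin}, $D_\Phi F=\varepsilon+A(I-\mathcal P)$. Differentiating \eqref{disc} in $\varepsilon$ gives $(\varepsilon+A(I-\mathcal P))\partial_\varepsilon\Phi=-\Phi$. Thus
\begin{equation}\label{der}
\varepsilon\,\partial_\varepsilon\Phi=-\sum_{k\geq0}\pi_k\mathcal P^k\Phi,\qquad\pi_k=\frac{\varepsilon}{A+\varepsilon}\Big(\frac{A}{A+\varepsilon}\Big)^k .
\end{equation}
The weights satisfy
\begin{equation}\label{weights}
\sum_{k\geq0}\pi_k=1,\qquad\pi_0\leq\varepsilon,\qquad\sum_{k\geq1}\pi_kk^{-\beta/4}\leq\varepsilon\sum_{k\geq1}\ee^{-c\varepsilon k}k^{-\beta/4}\leq C\varepsilon^{\beta/4}.
\end{equation}

\textbf{Step 2: The average is almost constant.} Put
\[
\bar\Phi=\frac{\int\ee^{2\widetilde\Phi}\,\widetilde\Phi}{\int\ee^{2\widetilde\Phi}}\in[0,\omega],\qquad g=\ee^{2\widetilde\Phi}(\widetilde\Phi-\bar\Phi).
\]
The function $g$ is obtained from $\widetilde\Phi\in[0,1]$ by composition with a map whose Lipschitz constant is absolutely bounded. Hence Lemma \ref{sens} gives
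\begin{equation}\label{gbounds}
\int_{\T^m}g=0,\qquad\|g\|_\infty\leq9\omega,\qquad[g]_s\leq C|\lambda|/\varepsilon .
\end{equation}
As $s>2\sigma$, we can fix $\rho$ with $2/s<\rho<1/\sigma$. Let $w_r$ be given by Lemma \ref{equi}. Fix $k\geq1$ and $\theta$, and write $h=h_k^{u_\theta}(0,\cdot)$. By \eqref{powers},
\begin{align*}
(\mathcal P^k\widetilde\Phi)(\theta)-\bar\Phi&=\sum_nh(n)g(\theta+n\cdot\alpha)\\
&=\sum_nh(n)\sum_jw_r(j)g\big(\theta+(n+j)\cdot\alpha\big)\\
&\qquad+\sum_jw_r(j)\sum_n\big(h(n)-h(n-j)\big)g(\theta+n\cdot\alpha).
\end{align*}
We have $\sum_nh(n)\leq1$, because $u_\theta\geq1$. Estimate the first term by Lemma \ref{equi} and the second by \eqref{hol1}. With \eqref{gbounds}, this gives
\begin{equation}\label{osck}
\osc(\mathcal P^k\Phi)\leq C\Big(\frac{|\lambda|}{\varepsilon r^{\rho s}}+\frac\omega r+\omega\Big(\frac r{\sqrt k}\Big)^{\beta/2}\Big).
\end{equation}

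\textbf{Step 3: Choice of $r$.} By \eqref{der}, \eqref{weights} and \eqref{osck},
\[
\osc(\varepsilon\,\partial_\varepsilon\Phi)\leq C\Big(\frac{|\lambda|}{\varepsilon r^{\rho s}}+\omega\Big(\varepsilon+\frac1r+(r\sqrt\varepsilon)^{\beta/2}\Big)\Big).
\]
Since $\rho s>2$, we can fix $a$ with $1/(\rho s)<a<1/2$. Take $r=\lceil\varepsilon^{-a}\rceil$. The proposition then holds with
\[
\kappa=\min\Big\{a\rho s-1,\ a,\ \frac\beta2\Big(\frac12-a\Big)\Big\}>0.\qedhere
\]
\end{proof}

\section{Existence of the ground state}

\subsection{Uniform bound on the oscillation}
Let $C_1=3\ee^{C_0/\kappa}$ and $\lambda_0=1/(2C_1)$.

\begin{proposition}\label{unif}
If $|\lambda|\leq\lambda_0$, then $\omega(\varepsilon)+|\lambda|\leq C_1|\lambda|$ for all $\varepsilon\in(0,1]$.
\end{proposition}

\begin{proof}
By Lemma \ref{exist}, $\omega$ is continuous and $\omega(1)\leq2|\lambda|<1$. Suppose that $\omega\leq1$ on $[\varepsilon_*,1]$. For $\varepsilon$ in this interval, Proposition \ref{step} gives
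\[
\omega(\varepsilon)+|\lambda|\leq3|\lambda|+C_0\int_\varepsilon^1t^{\kappa-1}\big(\omega(t)+|\lambda|\big)\dd t .
\]
By Gronwall's inequality, $\omega(\varepsilon)+|\lambda|\leq C_1|\lambda|\leq1/2$ on $[\varepsilon_*,1]$. Hence $\omega$ cannot reach the value $1$ as $\varepsilon$ decreases, and the bound holds on all of $(0,1]$.
\end{proof}

\subsection{Proof of Theorem \ref{main2}}
Let $|\lambda|\leq\lambda_0$. By Propositions \ref{step} and \ref{unif},
\[
\osc(\Phi_\varepsilon-\Phi_{\varepsilon'})\leq C|\lambda|\varepsilon^\kappa,\qquad0<\varepsilon'<\varepsilon\leq1 .
\]
Therefore $\Phi_\varepsilon-\inf\Phi_\varepsilon$ converges uniformly, as $\varepsilon\to0$, to a function $\Phi_0$ with $0\leq\Phi_0\leq C_1|\lambda|\leq1/2$. It is measurable by Lemma \ref{sens}.

Equation \eqref{disc} now shows that $\varepsilon\Phi_\varepsilon$ converges uniformly as well. Its oscillation $\varepsilon\omega(\varepsilon)$ tends to zero, so the limit is a constant, which we call $-E_0$. Passing to the limit in \eqref{disc}, we obtain
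\begin{equation}\label{cell}
\sum_e\big(\ee^{\Phi_0(\theta+e\cdot\alpha)-\Phi_0(\theta)}-1\big)=\lambda f(\theta)-E_0,\qquad\forall\ \theta\in\T^m .
\end{equation}
For $U=\ee^{\Phi_0}$, this is the equation $H_{\lambda,\theta}u_\theta=E_0u_\theta$.\qed

\section{Applications to the spectral edge and to transport}

\subsection{Proof of Theorem \ref{main3}}
Fix $\theta$, and let $u=u_\theta$ be the ground state of Theorem \ref{main2}. Put $L=H_{\lambda,\theta}-E_0$ and $K=I-L/A$. By \eqref{gst}, $K=uP_uu^{-1}$. Hence $0\leq L\leq A$, and
\begin{equation}\label{Kk}
K^k(n,n')=u(n)u(n')\,h_k^u(n,n').
\end{equation}

\textbf{Spectral measures.} Let $\nu$ be the spectral measure of $L$ associated with $\delta_n$, and let
\[
a_k=\int(1-t/A)^k\dd\nu(t)=K^k(n,n).
\]
By \eqref{up}, \eqref{low} and \eqref{Kk}, we have $ck^{-d/2}\leq a_k\leq Ck^{-d/2}$ for $k\geq1$.

Let $0<x\leq1$. For $k=\lceil1/x\rceil$ we have $(1-x/A)^k\geq1-2/A\geq1/2$. So $\nu([0,x])\leq2a_k\leq Cx^{d/2}$. In the other direction,
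\[
a_{2k}\leq\nu([0,x])+\ee^{-kx/A}a_k .
\]
Choose $b=b(d)\geq1$ so large that $\ee^{-b/A}a_k\leq a_{2k}/2$ for all $k\geq1$, and take $k=\lceil b/x\rceil$. Then $\nu([0,x])\geq a_{2k}/2\geq cx^{d/2}$. In particular, $0\in\operatorname{spec}L$. This proves (1).

\textbf{Green's function.} For $\eta>0$,
\[
(L+\eta)^{-1}=\sum_{k\geq0}\frac{A^k}{(A+\eta)^{k+1}}K^k.
\]
By monotone convergence, its matrix elements tend to $A^{-1}\sum_kK^k(n,n')$ as $\eta\downarrow0$. Since $d\geq3$, summing \eqref{up} over $k$ gives the upper bound in (2). Summing \eqref{low} over $k\geq\max\{1,|n-n'|^2\}$ gives the lower bound.

\textbf{Transport.} Constants may now also depend on $p$. For $T\geq1$,
\[
\ee^{-TL}=\ee^{-AT}\sum_{k\geq0}\frac{(AT)^k}{k!}K^k .
\]
By Chebyshev's inequality, the Poisson weights with $AT/2\leq k\leq2AT$ have total mass at least $1/2$. So \eqref{low} and \eqref{Kk} imply
\begin{equation}\label{heatlow}
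\ee^{-TL}(n,0)\geq cT^{-d/2},\qquad|n|\leq\sqrt T .
\end{equation}

Extend $x\mapsto\ee^{-x}$ from $[0,\infty)$ to a Schwartz function on $\R$. Write the extension as $\int\chi(\xi)\ee^{-\ii\xi x}\dd\xi$, where $\chi$ is a Schwartz function. As $L\geq0$,
\[
\ee^{-TL}=\int_\R\chi(\xi)\ee^{-\ii\xi TL}\dd\xi .
\]
Define the truncated moment
\[
M_{p,T}(t)=\sum_{|n|\leq\sqrt T}|n|^p|\ee^{-\ii tL}(n,0)|^2\leq\min\{M_p(t),T^{p/2}\}.
\]
From \eqref{heatlow} and the Cauchy--Schwarz inequality, we get
\begin{equation}\label{key}
cT^{(p-d)/2}\leq\sum_{|n|\leq\sqrt T}|n|^p\,\ee^{-TL}(n,0)^2\leq\|\chi\|_{L^1}\int_\R|\chi(\xi)|\,M_{p,T}(\xi T)\dd\xi .
\end{equation}
The function $M_p$ is even because $L$ is real. It is locally bounded because $L$ is bounded and has finite range.

Let $p>d$, and suppose that $M_p(t)=o(t^{(p-d)/2})$ as $t\to\infty$. By dominated convergence, the right side of \eqref{key} is then $o(T^{(p-d)/2})$, which is impossible. This proves the first bound in \eqref{transport}.

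For the second bound, fix $\eta>0$. Since $M_{p,T}\leq T^{p/2}$, the range $|\xi|>T^\eta$ contributes $o(1)$ to \eqref{key}. For large $T$ it follows that
\[
\frac1{T^{1+\eta}}\int_0^{T^{1+\eta}}M_p(t)\dd t\geq cT^{(p-d)/2-\eta}.
\]
Thus the lower limit in \eqref{transport} is at least $((p-d)/2-\eta)/(1+\eta)$. Letting $\eta\to0$ proves (3).\qed

\subsection{Proof of Theorem \ref{main1}}
A function of bounded variation on $\T$ belongs to $\mathcal R^1$. As $d\geq3$, we may choose $\sigma\in(1/d,1/2)$. Almost every $\alpha$ lies in ${\rm SDC}_{\gamma,\sigma}$ for some $\gamma>0$, and Theorem \ref{main3}(3) applies with $m=s=1$.\qed

\section{Low dimensions and low regularity}

\subsection{Proof of Proposition \ref{lowdim}}
Suppose that $H_{\lambda,\theta}u=Eu$ with $0<\inf u\leq\sup u<\infty$. The orbit of $\theta$ is dense. We can therefore choose $n_l^+,n_l^-\in\Z^d$ such that $\theta+n_l^+\cdot\alpha$ tends to $0$ strictly from the right, and $\theta+n_l^-\cdot\alpha$ tends to $0$ strictly from the left.

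Along a subsequence, the translates $u(\cdot+n_l^\pm)$ converge pointwise to functions $u^\pm$ with the same bounds as $u$. They solve $(-\Delta+V^\pm)u^\pm=Eu^\pm$, where
\[
V^\pm(0)=\lambda f(0\pm),\qquad V^\pm(n)=\lambda f(n\cdot\alpha)\quad(n\neq0).
\]
Here we used that $n\cdot\alpha\neq0$ in $\T$ for $n\neq0$. Let $y=u^-/u^+$. By \eqref{jacobi},
\begin{equation}\label{source}
\sum_eu^+(n)u^+(n+e)\big(y(n+e)-y(n)\big)=\lambda\big(f(0-)-f(0+)\big)u^+(0)u^-(0)\,\delta_0(n).
\end{equation}
Thus $y$ or $-y$ is a bounded superharmonic function for the network with conductances $u^+(n)u^+(n+e)$. These conductances are bounded and $d\leq2$, so the network is recurrent by Rayleigh's monotonicity principle. Bounded superharmonic functions on a recurrent network are constant; see \cite[Chapter 2]{LP}. Hence the left side of \eqref{source} vanishes, whereas the right side does not.\qed

\subsection{Proof of Proposition \ref{lowreg}}
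Suppose that the conclusion of Theorem \ref{main2} holds for a continuous function $f$. Then \eqref{cell} has a measurable solution with $\|\Phi_0\|_\infty\leq C|\lambda|$ for all small $\lambda$. Expand the exponentials and take the Fourier coefficient with index $k\neq0$:
\[
\lambda\widehat f(k)=-4\sum_{j=1}^d\sin^2\big(\pi\langle k,\alpha_j\rangle\big)\,\widehat\Phi_0(k)+O(\lambda^2).
\]
Dividing by $\lambda$ and letting $\lambda\to0$, we find
\begin{equation}\label{nec}
|\widehat f(k)|\leq C'\max_j\|\langle k,\alpha_j\rangle\|_{\T}^2,\qquad\forall\ k\neq0 .
\end{equation}

By Dirichlet's theorem, there are $k_l\in\Z^m$ with strictly increasing norms $|k_l|\geq2^l$ and with $\max_j\|\langle k_l,\alpha_j\rangle\|_{\T}\leq|k_l|^{-m/d}$. The function
\[
f(\theta)=\sum_{l\geq1}l^{-2}|k_l|^{-s}\cos2\pi\langle k_l,\theta\rangle
\]
belongs to $C^{0,s}$. Since $s<2m/d$, it violates \eqref{nec} at $k=k_l$ for large $l$.\qed

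\appendix

\section{Proof of Lemma \ref{equi}}
Fix $\rho'$ with $\rho<\rho'<1/\sigma$. Choose an integer $M>m$ such that
\[
M(1-\sigma\rho')\geq m\rho'+1,\qquad M(\rho'-\rho)\geq m\rho'+1 .
\]
Let $w_r$ be the $M$-fold convolution of the uniform measure on $\{0,\dots,r-1\}^d$. It is supported in $\{|j|\leq Mdr\}$. Put
\[
W(k)=\sum_jw_r(j)\ee^{2\pi\ii\langle k,j\cdot\alpha\rangle}.
\]
Summing geometric series and using \eqref{sdc}, we get
\[
|W(k)|\leq\min\big\{1,(2\gamma r|k|^{-\sigma})^{-M}\big\},\qquad k\neq0 .
\]

Let $\delta=r^{-\rho}/4$ and $g^*(\theta)=\sup_{B(\theta,\delta)}g$. Fix a smooth probability density $\zeta$ supported in the open unit ball of $\R^m$, and put $g^+=g^**\delta^{-m}\zeta(\cdot/\delta)$. Then $g^+$ is smooth, $g^+\geq g$ everywhere, and
\[
\int g^+\leq\int g+\delta^s[g]_s,\qquad|\widehat{g^+}(k)|\leq C\|g\|_\infty\min\{1,(\delta|k|)^{-M}\}.
\]
Splitting the Fourier series at $|k|=r^{\rho'}$ gives
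\[
\sum_{k\neq0}|\widehat{g^+}(k)W(k)|\leq C\|g\|_\infty\big(r^{m\rho'-M(1-\sigma\rho')}+r^{m\rho'-M(\rho'-\rho)}\big)\leq Cr^{-1}\|g\|_\infty .
\]
Consequently,
\[
\sum_jw_r(j)g(\theta+j\cdot\alpha)\leq\sum_jw_r(j)g^+(\theta+j\cdot\alpha)\leq\int g+r^{-\rho s}[g]_s+Cr^{-1}\|g\|_\infty .
\]
The same inequality for $-g$ gives the lower bound.\qed

\end{document}
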